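\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\vi}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}

\begin{document}

\begin{center}
{\Large\bf High Temperature Effective Action to Order $g^5$\\[1mm]
and the Electroweak Interface}\\[5mm]
Claude. Autonomous unpublished manuscript\\[8mm]
{\bf Abstract}
\end{center}
\begin{quote}
The effective action of the three-dimensional SU(2)-Higgs theory, which
describes the electroweak transition at high temperature, is given to order
$g^5$ with all derivative terms of that order. The main new ingredient is the
two-loop wave function correction, calculated in closed form for a gauge
invariant field. The expansion of the surface tension in $x=\la/g^2$, so far
known analytically through relative order $x$, is extended by the complete
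order $x^{3/2}$ and by the terms $x^2\ln^2x$ and $x^2\ln x$. The constant at
order $x^2$ is left open. The correlation length of the Higgs phase at the
critical temperature is obtained completely through order $x^{5/2}$. Through
order $x^{3/2}$ the surface tension is also given for SU(2)$\times$U(1).
\end{quote}

\section{Introduction}

A first order electroweak transition proceeds by the nucleation of bubbles, so
its description requires the free energy of inhomogeneous fields. The standard
model and many of its extensions reduce at high temperature to the same
three-dimensional gauge-Higgs theory \cite{KLRS}. Its transition is of first
order, and accessible to perturbation theory, if the ratio $x$ of the scalar
coupling to the squared gauge coupling is small.

Fodor and Hebecker \cite{FH}, extending \cite{AE}, calculated the potential to
order $g^4,\la^2$. Combined with the one-loop wave function correction of
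\cite{BBFH} this gave the effective action to that order. They found
particularly large corrections to the surface tension. The series has since
been reorganized as a gauge independent expansion in $x$ \cite{EGL}, and
Ekstedt, Schicho and Tenkanen \cite{EST} have carried the potential of the
SU(2) theory to three loops. The critical temperature and the latent heat are
now known through relative order $x^{5/2}$.

The derivative terms have not kept pace. Nucleation calculations still use the
one-loop wave function correction \cite{HL,E}, and the analytic expansion of
the surface tension ends at relative order $x$ \cite{GGR}. One-loop
determinants have been evaluated numerically, for walls \cite{KLS,PY} and for
bubbles \cite{E,KS}. Kripfganz, Laser and Schmidt \cite{KLS} argued that the
tail of the wall, where the derivative expansion fails, produces a term which
is of order $x^{3/2}$ in our counting. They left its coefficient undetermined,
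and they called for a two-loop calculation of the wave function correction.
The closest two-loop work known to us is that of Eberlein \cite{Eb}, who
reduced the on-shell Higgs self energy in the ordinary loop expansion to basic
integrals. It does not give a local action or an expansion in $x$.

Here we calculate the two-loop wave function correction and complete the
action at relative order $x^2$. For four-dimensional couplings with
$\la\sim g^3$ this is the order $g^5$. The three-loop constant of the
potential and the free energy of the symmetric phase are taken from
\cite{EST}.

Sect.~2 explains the method and arrives at the action, eq.~(\ref{action}).
In sect.~3 we derive the surface tension, eq.~(\ref{sigma}), and the
correlation length, eq.~(\ref{mH}). Hypercharge is added in sect.~4, and
sect.~5 says what remains open. The appendix lists every graph and contains two
checks in other dimensions.

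\section{Calculation of the effective action}
\subsection{General idea}

From now on all couplings are those of the three-dimensional theory
\begin{equation}
{\cal L}=\tfrac14F^a_{ij}F^a_{ij}+|D_i\Phi|^2+U(\rho),\qquad
U=\tfrac12m^2\rho^2+\tfrac14\la\rho^4,\qquad \rho^2=2\Phi^\dagger\Phi ,
\end{equation}
in which the temporal gauge fields have been integrated out. We use the
$\overline{\rm MS}$ scheme in $d=3-2\ep$ with scale $\mu$. In a background
$\rho=\vi$ the vector mass is $M=e\vi$, where $e=g/2$. The leading potential is
\begin{equation}
V^{(0)}=U(\vi)-\frac{g^3\vi^3}{16\pi}.
\end{equation}
It has degenerate minima at $0$ and $\vi_c$ if $m=m_0$, with
\begin{equation}
\vi_c=\frac{g}{4\pi\de^2},\qquad m_0=\frac{g^2}{8\pi\de},\qquad
\de=\sqrt{2x},\qquad x=\frac{\la}{g^2}.
\end{equation}
At $\vi_c$ one has $m_0/M=\de$ and $g^2/M=8\pi\de^2$.

Modes with momenta of order $M$ can therefore be integrated out, as in
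\cite{W,GH}. We do this by expanding all graphs in $U$ and in the derivatives
of the background, with scaleless integrals set to zero \cite{BS}. The result
is a local action for the gauge invariant field $\vi$. An $l$-loop term with
$2n$ derivatives, or $n$ insertions of $U$, is of relative order
$\de^{2(l-1+n)}$. No Goldstone field remains, and each loop of $\vi$ itself
costs $m_0/\vi_c^2=2\pi\de^3$. At order $\de^4$ we need
\begin{itemize}
\item the one-loop terms with four derivatives,
\item the two-loop terms with two derivatives or one insertion of $U$,
\item the three-loop potential at $U=0$.
\end{itemize}

The action $\Gamma=S_{\rm tree}+\Gamma_1+\Gamma_2+\dots$ is one-particle
irreducible with respect to $\rho$. To calculate it in a convenient gauge we
add a gauge invariant source, an idea used in \cite{BFH}. Take the source term
$-J\rho$ with $J=-\pa^2\vi+U'(\vi)$, which makes $\vi(\bx)$ a classical
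solution. In polar variables the two-loop free energy is
$\Gamma_2-\frac12tDt$, where $t=\de\Gamma_1/\de\vi$ and $D^{-1}=-\pa^2+U''$.

The same free energy can be computed with Cartesian fields, defined by
$\rho^2=(\vi+h)^2+\chi^a\chi^a$. There it equals
$\Gamma_2^{\rm 1PI}-\frac12t_CDt_C$, with $t_C$ the tadpole of $h$. Evaluating
$\langle\rho\rangle-\vi$ in both ways gives $-Dt=-Dt_C+\kappa$, where
$\kappa=\langle\chi^a\chi^a\rangle/2\vi$. Hence $t_C=t+D^{-1}\kappa$ and
\begin{equation}
\Gamma_2=\Gamma_2^{\rm 1PI}-\int\!d^dx\,
\big(\kappa t+\tfrac12\kappa D^{-1}\kappa\big).\label{master}
\end{equation}

\subsection{SU(2)-Higgs calculation}

For the derivative terms we may set $U=0$. Write
\begin{equation}
q=\frac{\pa^2\vi}{\vi},\qquad w^2=\frac{(\pa\vi)^2}{\vi^2},\qquad
s=M^2,\qquad M_i=\pa_iM .
\end{equation}
With the gauge fixing term $\frac12(\pa_iA^a_i-M\chi^a)^2$ the quadratic
Lagrangian is
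\begin{equation}
\tfrac12(\pa h)^2+\tfrac12A_i^aS^{-1}A_i^a+\tfrac12\chi^a(S^{-1}+q)\chi^a
+2M_iA^a_i\chi^a+\bar c^aS^{-1}c^a,\label{quad}
\end{equation}
where $S^{-1}=-\pa^2+s$. The index $a$ takes $N=3$ values. The cubic vertices
are
\begin{align}
v_1&=g\ep^{abc}(\pa_iA^a_j)A^b_iA^c_j, &
v_2&=e\ep^{abc}A^a_i\chi^b\pa_i\chi^c,\nonumber\\
v_3&=g\ep^{abc}(\pa_i\bar c^a)A^b_ic^c, &
v_4&=-eM\ep^{abc}\bar c^ac^b\chi^c,\nonumber\\
v_5&=eA^a_i(\chi^a\pa_ih-h\pa_i\chi^a), &
v_6&=eMhA^2,\qquad v_7=eMh\,\bar c^ac^a,
\end{align}
and the quartic ones are
\begin{equation}
\frac{g^2}{4}(\ep^{abc}A^b_iA^c_j)^2+\frac{e^2}{2}A^2\chi^2
-\frac{e^2q}{8M^2}(\chi^2)^2 .
\end{equation}
Quartic vertices with $h^2$ give scaleless loops. The source also produces a
vertex $-qh\chi^2/2\vi$, whose graphs contain more than two derivatives.

We Fourier transform each propagator in ${\bf r}=\bx-\by$ and evaluate the
background at the midpoint. With $\Delta=1/(k^2+M^2)$, inversion of
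(\ref{quad}) to second order in derivatives gives $D=1/k^2$ and
\begin{align}
S&=\Delta-\tfrac12(\pa^2s)\Delta^3
+\big[k_ik_j\pa_i\pa_js+\tfrac12(\pa s)^2\big]\Delta^4,\nonumber\\
G_{ij}=\langle A_iA_j\rangle&=\de_{ij}S+4M_iM_j\Delta^3,\nonumber\\
P=\langle\chi\chi\rangle&=S-q\Delta^2+4M_iM_i\Delta^3,\nonumber\\
C_i=\langle A_i\chi\rangle&=-2M_i\Delta^2 .\label{props}
\end{align}

The one-loop action is worked out in the appendix. Its derivative terms in
$d=3$ are
\begin{equation}
-\frac{11g}{32\pi\vi}(\pa\vi)^2+\frac{3Q_4}{2\pi g\vi},\qquad
Q_4=-\frac{23}{240}q^2+\frac{13}{80}qw^2-\frac{127}{960}w^4 .\label{one}
\end{equation}
The first of these is known \cite{E,EST}.

Inserting (\ref{props}) into (\ref{master}) produces sixteen two-derivative
contributions, which are listed in the appendix. Define
\begin{equation}
\ell=\ln\frac{\mu}{g\vi},\qquad L=\frac1{4\ep}+\ell .
\end{equation}
Only two of the contributions diverge, and both divergences come from the term
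$-q\Delta^2$ in $P$. Leaving $q$ in these terms, the sum is
\begin{equation}
\frac{g^2}{16\pi^2}\Big\{q\Big[\frac94\Big(L+\frac12\Big)
-\frac32\ln\frac32\Big]-\frac{107}{72}w^2\Big\}.\label{two}
\end{equation}

The insertion of $U$ is simplest in unitary gauge. It occurs only in the graph
with one $h$ and two vector lines,
\begin{equation}
-Ne^2M^2\int_{k_1,k_2}\frac{\Delta_1\Delta_2}{(k_1+k_2)^2+U''}
\Big[d+\frac{k_1^2+k_2^2}{M^2}+\frac{(k_1\cdot k_2)^2}{M^4}\Big].
\end{equation}
Up to scaleless integrals the bracket equals $d-1+k_3^2/M^2+k_3^4/4M^4$, with
$k_3=-k_1-k_2$. In the notation of the appendix, where $M=1$, the term linear
in $U''$ is
\begin{equation}
Ne^2U''\Big[J_1+\frac{T_1^2}{4}-\frac{(d-1)T_2^2}{(d-2)(5-d)}\Big]
=\frac{g^2}{16\pi^2}\,\frac34U''\Big(L+\frac12\Big).\label{mass}
\end{equation}

\subsection{Renormalization}

The theory has no wave function counterterm. The pole in (\ref{two}) arises
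because $\rho$ is a composite field, and it is removed by the change of
variable
\begin{equation}
\vi\to\vi+\frac{g^2B}{16\pi^2\vi},\qquad B=\frac94(L+\ln2)+\frac9{16}.
\end{equation}
At order $\de^4$ this adds $(g^2B/16\pi^2)(V^{(0)\prime}/\vi-q)$ to the
Lagrangian. The coefficient of $q$ becomes a finite constant, so that $q$ may
be replaced by $w^2$ after partial integration. The two-loop derivative term is
then $-c_Zg^2w^2/16\pi^2$, with
\begin{equation}
c_Z=\frac{133}{144}+\frac32\ln3+\frac34\ln2\approx3.0914 .\label{cZ}
\end{equation}

The terms proportional to $m^2$ and $\la$ combine with (\ref{mass}) to
\begin{equation}
\frac{g^2}{16\pi^2}\Big[m^2\Big(3L+\frac{15}{16}+\frac94\ln2\Big)
+\la\vi^2\Big(\frac92L+\frac{27}{16}+\frac94\ln2\Big)\Big].\label{match}
\end{equation}
These poles are precisely the ones cancelled by the vacuum and mass
counterterms, which checks the coefficient $9/4$ in (\ref{two}).

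We now use the results of \cite{EST}, eqs.~(5)--(7) and (10)--(15). Through
order $\de^4$ the free energy density of the Higgs phase is the minimum of
$V=V^{(0)}+V^{(2)}+V^{(4)}$, plus the Higgs loop of order $\de^3$, where
\begin{align}
V^{(2)}&=\frac{51}{32}\frac{g^4\vi^2}{16\pi^2}
\Big(\ell+\frac{11}{34}-\frac{21}{17}\ln\frac32\Big),\label{V2}\\
V^{(4)}&=\frac{3g^2}{256\pi^2}\big[m^2(5+12\ln2+16\ell)
+3\la\vi^2(3+4\ln2+8\ell)\big]+\frac{\aleph g^5\vi}{(16\pi)^3}.\label{V4}
\end{align}
The constant $\aleph=791.93065\ldots$ is given there in closed form. The free
energy density of the symmetric phase is
\begin{align}
F_s={}&-\frac{m^3}{3\pi}+\frac{g^2m^2}{16\pi^2}
\Big(3\ln\frac{\mu}{2m}+\frac94\Big)\nonumber\\
&+\frac{3g^4m}{4(4\pi)^3}\Big(\frac{257}{24}+\frac{\pi^2}{2}
+\frac{61}{6}\ln2+\frac{17}{2}\ln\frac m\mu\Big).\label{Fs}
\end{align}

The finite part of (\ref{match}) is the first term of (\ref{V4}). Our remaining
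term of order $\de^4$ is $g^5\vi$ times a function of $\ell$. It enters the
free energy through its value at the leading order minimum. The free energy
does not depend on the choice of field variable, for any $m^2$, so this term is
the last one in (\ref{V4}). The complete action through order $\de^4$ is
therefore
\begin{equation}
\boxed{\begin{aligned}
\Gamma&=\int\!d^3x\,\Big\{\frac12Z(\vi)(\pa\vi)^2+V(\vi)
+\frac{3Q_4}{2\pi g\vi}\Big\},\\
Z&=1-\frac{11g}{16\pi\vi}-\frac{c_Zg^2}{8\pi^2\vi^2}.
\end{aligned}}\label{action}
\end{equation}
It holds wherever $M$ is large compared with $m$, $g^2$ and the momenta of the
field. Loops of $\vi$ are still to be calculated from it.

\section{Results for the SU(2)-Higgs model}
\subsection{Effective action and surface tension}

Set $f=\vi/\vi_c$, and measure lengths in units of $1/m_0$ and free energy
densities in units of $m_0^2\vi_c^2$. Choose $\mu$ so that $V^{(2)}(\vi_c)=0$,
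and write $m^2=m_0^2(1+\eta)$. At the transition $\eta$ then has no term of
order $\de^2$. Its odd powers of $\de$ will be treated together with the Higgs
loop. Let $W$ denote $V$ minus the second term of (\ref{Fs}). With $u=f(1-f)$
we have
\begin{equation}
Z=1+\de^2Z_2+\de^4Z_4,\qquad W=\tfrac12u^2+\de^2W_2+\de^4W_4,
\end{equation}
\begin{align}
Z_2&=-\frac{11}{4f},\qquad Z_4=-\frac{2c_Z}{f^2},\qquad
W_2=-af^2\ln f,\qquad a=\frac{51}{8},\nonumber\\
W_4&=w_0+3\ln\frac\de f+f^2(K-9\ln f)+\frac{\aleph}{16}f,\qquad
w_0=\frac94\ln2-\frac{21}{16}.
\end{align}
The four-derivative term becomes $3\de^4Q_4/2f$. The constant $K$ contains the
order $\de^4$ of $\eta$. At the transition $W$ vanishes at its minimum, which
gives
\begin{equation}
K=\frac{a^2}{2}-w_0-3\ln\de-\frac{\aleph}{16}.
\end{equation}

To leading order a planar wall obeys $df/dz=u$. Its free energy per area, in
units of the temperature, is
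\begin{equation}
\sigma_0=\frac{m_0\vi_c^2}{6}=\frac{g^4}{768\pi^3\de^5}.
\end{equation}

The action (\ref{action}) fails in the tail of the wall, where $X=M/m_0=f/\de$
is of order one. We cut the wall at a field value $f_0$ with
$\de\ll f_0\ll1$ and write $\sigma=\sigma_{\rm out}+\sigma_{\rm tail}$. Both
parts are measured relative to the symmetric phase. In the tail the zeroth
approximation is the free solution $X=e^z$. A gauge loop there costs
$g^2/m_0\propto\de$, and a factor $\la$ costs $\de^2$. With $X_0=f_0/\de$,
\begin{equation}
\sigma_{\rm tail}/\sigma_0=3\de^2X_0^2+\de^3F_1(X_0)+\de^4F_2(X_0)+\dots
\end{equation}
Since $\sigma$ does not depend on the cut, it is the sum of those terms of
$\sigma_{\rm out}$ and $\sigma_{\rm tail}$ that contain neither a power nor a
logarithm of $X_0$.

For $F_2$ this term is a pure number. Indeed, $\la$ and the difference between
$m^2$ and $m_0^2$ enter $F_2$ only at tree level, multiplied by $X_0^4$ and
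$X_0^2$. The term in question thus comes from two-loop graphs whose only
parameters are $g^2$, $m_0$ and $\mu$. It cannot depend on $\mu$, because
neither $\sigma$ nor $\sigma_{\rm out}$ does. It is also infrared finite, since
an $l$-loop surface term due to the massless vectors of the symmetric phase
scales as
\begin{equation}
g^{2l-2}\int dk\,k^{2-l},\label{IR}
\end{equation}
which converges at small $k$ for $l\le2$. All logarithms of $\de$ at order
$\de^4$ can therefore be read off from $\sigma_{\rm out}$.

\paragraph{Order $\de^2$.}
First order perturbation theory gives the known term \cite{GGR},
\begin{equation}
6\int_0^1\!df\,\Big(\frac{uZ_2}{2}+\frac{W_2}{u}\Big)
=-\frac{33}{8}+a(\pi^2-6)=\frac{51\pi^2-339}{8}.\label{s2}
\end{equation}

\paragraph{Order $\de^3$.}
We quote the contributions in units of $m_0^2/4\pi=3\sigma_0\de^3$. Let $k$ be
the momentum along the wall and $\nu$ the decay rate of a mode in the symmetric
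phase. A one-dimensional determinant then contributes $\int\nu\,d\nu\ln\det$,
with power divergences dropped. We shall use
\begin{equation}
\Lambda(b)=\int_1^\infty\!\nu\,d\nu\,\ln\frac{\nu-b}{\nu+b}
=b-\frac{1-b^2}{2}\ln\frac{1-b}{1+b}.
\end{equation}
There are four contributions.

(i) The Higgs fluctuation has the operator
$-\pa_z^2+\nu^2-\frac32{\rm sech}^2(z/2)$ of the ordinary kink \cite{Mu}, with
$\nu^2=k^2+1$. Its determinant is
$(\nu-1)(\nu-\frac12)/[(\nu+1)(\nu+\frac12)]$, which gives
$\Lambda(1)+\Lambda(\frac12)=\frac32+\frac38\ln3$.

(ii) Beyond the cut there is one light scalar, against four in $F_s$. The
excess density $m_0^3/4\pi$ is compensated at $f=1$ by $\eta=-\de^3$. Together
they give $\int_{z_0}^\infty dz\,(1-f^2)=1-\ln f_0$.

(iii) In (\ref{quad}) the ghosts cancel the two vector components along the
wall. For each value of $a$ there remains the operator $Q^\dagger Q+k^2$ acting
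on $(A_z,\chi)$. With $w=X'/X$,
\begin{equation}
Q=\begin{pmatrix}\pa_z&-X\\-X&\pa_z-w\end{pmatrix},\qquad
QQ^\dagger=-\pa_z^2+X^2+\begin{pmatrix}0&0\\0&w^2-w'\end{pmatrix}.
\end{equation}
The diagonal entries describe the two polarizations of a vector particle
scattering off a wall \cite{FM}.

The determinants of $Q^\dagger Q+k^2$ and $QQ^\dagger+k^2$ for a single wall
are not equal. To compare them, take a periodic interval with two distant
walls, on which the operators are isospectral. In the middle of the symmetric
region $X\propto\cosh z$ is negligible, and $Q^\dagger Q$ has constant
coefficients. But $w^2-w'=1-2\,{\rm sech}^2z$ has a well there, with
determinant $(\nu-1)/(\nu+1)$, where $\nu^2=k^2+1$. Each wall must therefore be
assigned the square root of this factor in addition to the determinant of
$QQ^\dagger+k^2$. The three vectors give $\frac32\Lambda(1)=\frac32$.

(iv) In the tail both entries of $QQ^\dagger+k^2$ take the form
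$-\pa_z^2+\nu^2+e^{2z}$, with $\nu^2=k^2$ and $\nu^2=k^2+1$ respectively. The
solution that behaves as $e^{\nu z}$ for $z\to-\infty$ is
$\psi=2^\nu\Gamma(1+\nu)I_\nu(X)$. The determinant is the growth of this
solution relative to $e^{\nu z}$, with the WKB normalization factor included at
both ends. Beyond the cut the WKB series holds for every $k$, and it generates
the derivative expansion (\ref{one}).

The tail thus contributes $\ln[\psi\,e^{-\nu z}(1+X^2/\nu^2)^{1/4}]$, evaluated
at $X_0$. The region $\nu\sim X_0$ of the integral yields only odd powers of
$X_0$, by the uniform expansion of $I_\nu$. For $\nu\ll X_0$ the logarithm is
\begin{equation}
H(\nu)=\ln\Gamma(1+\nu)-\tfrac12\ln2\pi\nu-\nu\ln\frac{X_0}{2},
\end{equation}
plus polynomials in $\nu^2$, whose integrals are scaleless. Binet's formula
\[
\ln\Gamma(1+\nu)-\tfrac12\ln2\pi\nu-\nu\ln\nu+\nu
=2\int_0^\infty\!dy\,\frac{\arctan(y/\nu)}{e^{2\pi y}-1}
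\]
has the Mellin transform
$\pi\Gamma(p+1)\zeta(p+1)/[p\cos(\pi p/2)(2\pi)^{p+1}]$, which we need at
$p=2$. We also use
$\int_0^1\nu\ln\Gamma(\nu)\,d\nu=\frac14\ln2\pi-\frac1{12}+\zeta'(-1)$. Then
\begin{align}
\int_0^\infty\!\nu H\,d\nu&=-\frac{\zeta(3)}{8\pi^2},\nonumber\\
\int_1^\infty\!\nu H\,d\nu&=-\frac{\zeta(3)}{8\pi^2}+\frac5{24}-\zeta'(-1)
+\frac13\ln\frac{X_0}{2}.
\end{align}
Each of these occurs three times.

The cut drops out between (ii) and (iv). The sum of the four contributions is
$\sigma_0\de^3(s_3-3\ln\de)$, with
\begin{equation}
s_3=\frac{111}{8}+\frac98\ln3-3\ln2-9\zeta'(-1)-\frac{9\zeta(3)}{4\pi^2}
\approx14.246 .\label{s3}
\end{equation}

\paragraph{Order $\de^4$.}
The terms with at most two derivatives give
$\sigma_{\rm out}=6\sigma_0\int df\sqrt{2ZW}$. The four-derivative term is
evaluated on the leading order wall, where $w=1-f$ and $q=(1-f)(1-2f)$. The
coefficient of $6\sigma_0\de^4$ has the integrand
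\begin{equation}
u\Big(\frac{Z_4}{2}-\frac{Z_2^2}{8}\Big)+\frac{W_4+\frac12Z_2W_2}{u}
-\frac{W_2^2}{2u^3}+\frac{3Q_4}{2fu}.
\end{equation}
Its pole at $f=1$ cancels by the choice of $K$. The shift of the upper limit
adds only a constant. For small $f$ the last term is
$-63/(640f^2)+217/(640f)+\dots$, and the $1/f^2$ part gives a power of $X_0$.
Apart from this part and from convergent integrals independent of $\de$, we are
left with
\begin{equation}
\int_{f_0}^1\frac{df}{f}\,\big[R-3\ln f+3(1+f)\ln\de\big],\label{logs}
\end{equation}
\begin{equation}
R=w_0-c_Z-\frac{121}{128}+\frac{217}{640}
=-\frac{4093}{1440}-\frac32\ln\frac32 .
\end{equation}
Insert $f_0=\de X_0$. The terms $\ln\de\ln X_0$ cancel, as they must if $F_2$
is to compensate the dependence on the cut. The logarithms of $\de$ that remain
in (\ref{logs}) are $-\frac32\ln^2\de+(3-R)\ln\de$.

Collecting all orders, the surface tension is
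\begin{equation}
\boxed{\begin{aligned}
\frac{\sigma}{\sigma_0}={}&1+\frac{51\pi^2-339}{8}\,\de^2
+(s_3-3\ln\de)\,\de^3\\
&+\Big[-9\ln^2\de+\Big(\frac{8413}{240}+9\ln\frac32\Big)\ln\de+C\Big]\de^4
+\dots
\end{aligned}}\label{sigma}
\end{equation}
The omitted terms are of order $\de^5$, up to logarithms. The number $C$
requires the two-loop graphs in the background $X=e^z$, and we have not
calculated it. At $x=0.02$ the terms of order $\de^2$ and $\de^3$ are $0.82$
and $0.15$, and the logarithms of order $\de^4$ sum to $-0.14$.

\subsection{Correlation length}

The correlation length of $\Phi^\dagger\Phi$ in the Higgs phase is $1/m_H$,
where $m_H$ is given by the pole of the $\vi$ propagator. The tail plays no
role here, so no constant is left open. At the transition the minimum of $W$
lies at
\begin{equation}
f_*=1+a\de^2+\Big(12-2K-\frac{\aleph}{16}\Big)\de^4,
\end{equation}
and there
\begin{align}
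W''&=1+3a\de^2+\Big(48-a^2+10w_0+30\ln\de+\frac{\aleph}{4}\Big)\de^4,
\nonumber\\
Z^{-1}&=1+\frac{11}{4}\de^2
+\Big(\frac{121}{16}-\frac{11a}{4}+2c_Z\Big)\de^4 .
\end{align}
The inverse propagator is $Zp^2+W''-\frac{23}{80}\de^4p^4$. The even powers of
$\de$ in $m_H^2$ are therefore those of
\begin{equation}
\bar m^2=W''/Z-\tfrac{23}{80}\de^4=1+\tfrac{175}{8}\de^2+\dots\label{even}
\end{equation}

The orders $\de^3$ and $\de^5$ come from one loop of $\vi$. Let $u_n$ be the
derivatives of $W$ at its minimum with respect to the canonically normalized
field. Applying $Z^{-1/2}d/df$ repeatedly gives
\begin{equation}
u_3=6+\tfrac{675}{8}\de^2,\qquad u_4=12+\tfrac{161}{4}\de^2 .
\end{equation}
The loop factor is $2\pi\de^3$, the tadpole integral is $-\bar m/4\pi$, and the
on-shell bubble is $\ln3/(8\pi\bar m)$. The loop therefore shifts $m_H^2$ by
\begin{align}
&\frac{\de^3}{4}\Big[\frac{u_3^2}{\bar m}\Big(1-\frac{\ln3}{2}\Big)
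-u_4\bar m\Big]\nonumber\\
&\qquad=\Big(6-\frac92\ln3\Big)\de^3
+\Big(\frac{1789}{16}-\frac{2475}{32}\ln3\Big)\de^5 .\label{loop}
\end{align}

It also shifts the transition point. Equating the odd orders of the two free
energies, with (\ref{Fs}) for the symmetric phase, gives
\begin{align}
&\tfrac12\eta_{\rm odd}f_*^2-\tfrac16\de^3\bar m^3
=-\tfrac23\de^3+\tfrac12\Sigma\de^5,\nonumber\\
&\Sigma=\tfrac{323}{8}+\tfrac32\pi^2+\tfrac{73}{2}\ln2-\tfrac{63}{2}\ln3
+\tfrac{51}{2}\ln\de .
\end{align}
Hence $\eta_{\rm odd}=-\de^3+(\frac{379}{16}+\Sigma)\de^5$. This agrees with
eqs.~(33) and (39) of \cite{EST}, although no Goldstone loop appears in our
calculation. From $df_*/d\eta=-f_*/W''$ one finds
$d\bar m^2/d\eta=-5+\frac74\de^2$. Adding this shift to (\ref{even}) and
(\ref{loop}), we obtain
\begin{equation}
\boxed{\begin{aligned}
\frac{m_H^2}{m_0^2}={}&1+\frac{175}{8}\de^2+\Big(11-\frac92\ln3\Big)\de^3\\
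&+\Big(\frac{110647}{2880}+24\ln2+3\ln3+\frac{\aleph}{4}+30\ln\de\Big)\de^4\\
&-\Big(\frac{841}{4}+\frac{15\pi^2}{2}+\frac{365}{2}\ln2
-\frac{2565}{32}\ln3+\frac{255}{2}\ln\de\Big)\de^5 .
\end{aligned}}\label{mH}
\end{equation}
The error is of order $\de^6$, up to logarithms. At that order the transition
point itself is nonperturbative \cite{Li,EST}. At $x=0.02$ the four corrections
are $0.88$, $0.05$, $0.33$ and $-0.04$.

\section{Standard model results}

Fermions and other heavy fields enter through the parameters $g$, $\la$ and
$m^2$ \cite{KLRS}. The hypercharge field remains dynamical, and we include it
in the surface tension through order $\de^3$. Let $c_W$ and $t_W$ be the cosine
and tangent of the weak mixing angle of the three-dimensional theory. At one
loop the photon decouples, and one of the three vectors has mass $M/c_W$.

The cubic term of $V^{(0)}$ is then multiplied by $\bar n=(2+c_W^{-3})/3$, and
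so are $\vi_c$ and $m_0$. The ratio $m_0/M$ at $\vi_c$ is still $\de$. The
one-loop term of $Z$ is multiplied by $(2+c_W^{-1})/3$. The coefficient of the
logarithm in (\ref{V2}) is fixed by the running of $m^2$ \cite{KLRS2}, which
replaces $51$ by $51-18t_W^2-5t_W^4$. In step (iv) one of the three vectors has
$X_0/c_W$ in place of $X_0$. Eqs.~(\ref{s2}) and (\ref{s3}) thus generalize to
\begin{align}
\frac{\sigma}{\bar n^3\sigma_0}={}&1+\frac{\de^2}{8}
\Big[\frac{(\pi^2-6)(51-18t_W^2-5t_W^4)}{\bar n^2}
-\frac{11(2+c_W^{-1})}{\bar n}\Big]\nonumber\\
&+\frac{\de^3}{\bar n}\,(s_3-3\ln\de-\ln c_W)+\dots
\end{align}

\section{Conclusions}

With the two-loop coefficient (\ref{cZ}), the derivative terms of the
SU(2)-Higgs action are known to the same order as the three-loop potential. The
action gives the Higgs correlation length at the transition to the accuracy
reached in \cite{EST} for the latent heat. Matched to the tail of the wall, it
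gives the surface tension through order $x^2\ln x$.

The constant $C$ in (\ref{sigma}) is still missing. By (\ref{IR}) the
three-loop graphs in the tail are sensitive to the magnetic scale. We therefore
expect $C$ to be the last constant in the surface tension that perturbation
theory can provide. Hypercharge has not been included in the two-loop wave
function correction. All results refer to the three-dimensional theory, and the
errors of the dimensional reduction come in addition.

\section*{Appendix}

We set $M=1$ in all integrals. With $k_1+k_2+k_3=0$, define
\[
T_a=\int\Delta^a,\qquad I_{abc}=\iint\Delta_1^a\Delta_2^b\Delta_3^c,\qquad
J_{ab}=\iint\frac{\Delta_1^a\Delta_2^b}{k_3^2},
\]
and $I_a=I_{a11}$, $J_a=J_{a1}$. In any dimension
\begin{align}
&T_{a+1}=\Big(1-\frac d{2a}\Big)T_a,\qquad
J_{ab}=\frac{2ab\,T_{a+1}T_{b+1}}{(d-2)(a+b+1-d)},\nonumber\\
&3I_2=(3-d)I_1,\qquad 6I_3=(8-d)I_2-2T_2^2,\nonumber\\
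&3I_{221}=(2-d)I_2+T_2^2,\qquad 9I_4=(9-d)I_3+2I_{221}-2T_2T_3 .
\end{align}
In $d=3-2\ep$ we omit a factor $1/4\pi$ per loop. The sunset integral with
masses $m_i$ is then $1/4\ep+\frac12+\ln[\mu/(m_1+m_2+m_3)]$ \cite{FKRS}, and
\begin{align}
T_1,\dots,T_6&=-1,\ \tfrac12,\ \tfrac18,\ \tfrac1{16},\ \tfrac5{128},\
\tfrac7{256},\nonumber\\
I_1,\dots,I_4&=L+\tfrac12-\ln\tfrac32,\ \tfrac16,\ \tfrac1{18},\
\tfrac{19}{648},\qquad I_{221}=\tfrac1{36},\nonumber\\
J_1,\dots,J_4&=L+\tfrac12,\ \tfrac14,\ \tfrac3{32},\ \tfrac5{96},\qquad
J_{22}=\tfrac1{16}.
\end{align}

\paragraph{One loop.}
Eq.~(\ref{quad}) gives
$\Gamma_1=\frac N2[(d-1){\rm Tr}\ln S^{-1}+{\rm Tr}\ln(1+SY)]$, where the matrix
$Y$ has entries $Y_{i\chi}=Y_{\chi i}=2M_i$ and $Y_{\chi\chi}=q$. The heat
kernel expansion of $\frac12{\rm Tr}\ln S^{-1}$ has the derivative terms
\[
\tfrac1{12}T_3(\pa s)^2-\tfrac1{40}T_4(\pa^2s)^2
+\tfrac1{15}T_5\,\pa^2s\,(\pa s)^2-\tfrac1{24}T_6(\pa s)^4 .
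\]
The two-derivative part of $\Gamma_1$ is therefore $Nc_1M^{d-4}(\pa M)^2$, with
\[
c_1=\tfrac13(d-1)T_3-\tfrac12(d-3)T_1-2T_2 .
\]
In $d=3$ the four-derivative part is $NQ_4/4\pi M$. Its contributions, after
partial integration, are
\[
\begin{array}{l|ccc}
 & q^2 & qw^2 & w^4\\ \hline
{\rm Tr}\ln S^{-1} & -1/80 & 1/60 & -7/960\\
Y & -1/24 & 1/48 & 0\\
Y^2,\ \mbox{diagonal} & -1/8 & 0 & 0\\
Y^2,\ \mbox{off-diagonal} & 1/12 & -1/8 & 1/8\\
Y^3 & 0 & 1/4 & 0\\
Y^4 & 0 & 0 & -1/4
\end{array}
\]
The fourth row is the expansion of $-2\iint M_i(\bx)M_i(\by)S^2$, namely
\[
-\tfrac13T_3(M_i\pa^2M_i-M_{ij}M_{ij})+w^2(\tfrac32T_4\pa^2s-8T_5w^2).
\]
With the weight $M^{-3}$ of its first term, partial integration turns
$M_i\pa^2M_i-M_{ij}M_{ij}$ into $-2q^2+\frac{15}2qw^2-6w^4$. The columns add up
to (\ref{one}).

\paragraph{Two loops.}
Wick contraction gives the following integrands. Lines are numbered in the
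order in which the propagators are written.
\begin{align*}
v_1v_1:\ &-\tfrac32(d-1)g^2(k_1^2+k_2^2+k_3^2)\,GGG,\\
v_2v_2:\ &-\tfrac32e^2(k_2-k_3)_i(k_2-k_3)_jG_{ij}PP
+3e^2(k_3-k_2)_i(k_3-k_1)_jC_iC_jP,\\
v_3v_3:\ &-3g^2k_{2i}k_{3j}G_{ij}SS,\\
v_1v_2:\ &-3ge\,\tfrac{d-1}{d}(k_2-k_3)^2SC_iC_i,\\
v_3v_4:\ &\ 3geM(\by)\,SS\,\pa_iC_i,\\
v_4v_4:\ &-3e^2M(\bx)M(\by)\,SSP,\\
v_5v_5:\ &-\tfrac N2e^2\big[(k_2-k_3)_i(k_2-k_3)_jG_{ij}P
+(k_3-k_2)_i(k_3-k_1)_jC_iC_j\big]D,\\
v_6v_6+v_7v_7:\ &-Ne^2M(\bx)M(\by)\big(G_{ij}G_{ij}-\tfrac12SS\big)D,\\
v_5v_6:\ &-2Ne^2M(\by)\,S\,(C_i\pa_iD-D\pa_iC_i),\\
\mbox{quartic}:\ &\ \tfrac32g^2(G_{ii}G_{jj}-G_{ij}G_{ij})
+\tfrac12e^2(N^2G_{ii}P+2NC_iC_i)-\tfrac18e^2qN(N+2)P^2 .
\end{align*}
Here $\pa_i$ acts on $\bx$, and $G=G_{ii}/d$ after averaging over directions.
When all massive lines are $S$, a product $k_a\cdot k_b$ stands for
$\pa^{(a)}_\bx\cdot\pa^{(b)}_\by$. This equals
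$k_a\cdot k_b+\frac14\nabla_a\cdot\nabla_b$, plus a term odd in the momenta,
where $\nabla_a$ differentiates line $a$ with respect to the midpoint.

Every two-derivative term is proportional to $M^{2d-8}E$, with $E=(\pa M)^2$.
Partial integration and averaging over directions therefore allow the
replacements
\begin{align*}
&q\to\gamma E,\qquad \gamma=7-2d,\qquad M_iM_j\to\de_{ij}E/d,\\
&S-\Delta\to E(a_3\Delta^3+a_4\Delta^4),\qquad
a_3=\frac{2(d-2)(d-4)}{d},\qquad a_4=\frac{6d-16}{d},\\
&\nabla^2\Delta\to E[4(d-4)\Delta^2+8\Delta^3],\qquad
M(\bx)M(\by)\to1+\frac{3-d}{2d}Er^2 .
\end{align*}
Factors of ${\bf r}$ are removed with
\[
r^2\Delta\to(2d-8)\Delta^2+8\Delta^3,\quad
{\bf r}\cdot\pa_r\Delta^2\to(4-d)\Delta^2-4\Delta^3,\quad
{\bf r}\cdot\pa_rD=(2-d)D .
\]
The order $E$ parts of $S$ and $P$ at coinciding points are
$\tau=(d-\frac{10}3)T_3$ and $\pi_0=\tau-\gamma T_2+4T_3$.

The two-derivative part of $\Gamma_2$ is $E\,(g^2\sum n_i+e^2\sum h_i)$. The
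graphs $v_1v_1$, $v_2v_2$ and $v_3v_3$ with three lines $S$ are multiples of
$\iint(\pa_\bx\cdot\pa_\by S)SS$, with coefficients $-\frac92(d-1)g^2$,
$-\frac98g^2$ and $\frac32g^2$. Their sum is $n_1$. The terms with
$\ep^{abc}$ are
\begin{align*}
n_1&=(\tfrac{39}8-\tfrac92d)\big[(a_3+d-4)I_2+(a_4-3a_3+2)I_3-3a_4I_4
+2\tau T_1\big],\\
n_2&=-18\tfrac{d-1}d(I_2-3I_3+2T_1T_3),\\
n_3&=-\tfrac6d(I_2+I_3-2T_1T_3),\\
n_4&=\tfrac3{2d}(I_2+3I_3-4T_1T_3),\\
n_5&=\tfrac34\gamma(2I_1-3I_2+T_1T_2)-3(2I_2-3I_3+T_1T_3),\\
n_6&=\tfrac3{2d}(5T_2^2-3I_{221}-2I_2),\\
n_7&=-6\tfrac{d-1}d(4I_2-3I_{221}-T_2^2),\\
n_8&=\tfrac32\big[4I_3-\gamma I_2+\tfrac1d((4-d)I_2-4I_3)\big],\\
n_9&=-\tfrac34\big[3(a_3I_3+a_4I_4)-\gamma I_2+4I_3
+\tfrac{3-d}d((d-4)I_2+4I_3)\big],\\
n_{10}&=3(d-1)T_1(d\tau+4T_3).
\end{align*}
The remaining ones are
\begin{align*}
h_1={}&\tfrac12N^2T_1(d\tau+4T_3+d\pi_0)+4NT_2^2,\\
h_2={}&-\tfrac18\gamma N(N+2)T_1^2,\\
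h_3={}&-\tfrac N2\big[a_3(J_2-2J_3)+a_4(J_3-2J_4)+4\tau T_1+(d-4)J_2+2J_3\\
&\qquad+\tfrac4d(2T_1T_3-J_2-J_3)-\gamma(2J_1-J_2+2T_1T_2)\\
&\qquad+4(2J_2-J_3+2T_1T_3)+\tfrac2d(5T_2^2-2J_2+2J_{22})\big],\\
h_4={}&-N(d-\tfrac12)\big[2(a_3J_3+a_4J_4)
+\tfrac{3-d}d((d-4)J_2+4J_3)\big]-8NJ_3,\\
h_5={}&-2N\big[(\gamma-\tfrac2d)J_2-4\tfrac{d-1}dJ_3\big],\\
h_6={}&-\tfrac12N^2T_1\big[(d-1)\pi_0+(3d-10)c_1\big]
-\tfrac18N^2(d-3)^2T_1^2 .
\end{align*}
The term $h_6$ is the integral in (\ref{master}), with
$\kappa=\frac12Ne(T_1+\pi_0E)$ and $t=Ne[(d-1)T_1+(3d-10)c_1E]$.

The table gives the origin and the value of each term. For $d=1$ we use
$T_1=\frac12$ and $I_1=\frac1{12}$. For $d=4-2\ep$ we use
$I_1=-\frac32(1+3\ep)T_2^2$ and quote the values in units of $T_2^2$.
{\small
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|c|c|c}
 & \mbox{origin} & d=3-2\ep & d=1 & d=4-2\ep\\ \hline
n_1 & SSS & -\frac{23}{432} & -\frac7{64} & \frac{175}8\ep\\
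n_2 & v_1v_1,\ G-S & 3 & 0 & -\frac{27}4+\frac{225}8\ep\\
n_3 & v_3v_3,\ G-S & -\frac{17}{18} & \frac{19}{36} & -\frac34-\frac{27}8\ep\\
n_4 & v_2v_2,\ G-S & \frac5{12} & -\frac9{32} & \frac3{16}+\frac{51}{32}\ep\\
n_5 & v_2v_2,\ P-S & \frac32\gamma I_1-\frac78 & \frac14 &
\frac98-\frac{39}8\ep\\
n_6 & v_2v_2,\ CC & \frac5{12} & \frac18 & \frac32+\frac38\ep\\
n_7 & v_1v_2 & -\frac43 & 0 & -\frac92-\frac{33}4\ep\\
n_8 & v_3v_4 & \frac1{18} & -\frac16 & \frac34+\frac38\ep\\
n_9 & v_4v_4 & -\frac1{432} & \frac{179}{576} & -\frac38-\frac{15}{16}\ep\\
n_{10} & A^4 & -\frac94 & 0 & -30\ep\\ \hline
\sum n_i & & \frac32\gamma I_1-\frac{113}{72} & \frac{21}{32} &
-\frac{141}{16}+\frac{157}{32}\ep\\ \hline
h_1 & A^2\chi^2 & N-\frac18N^2 & \frac14N-\frac5{32}N^2 &
4N-(2-\frac23\ep)N^2\\
h_2 & \chi^4 & -\frac18N(N+2) & -\frac5{32}N(N+2) &
\frac{1-2\ep}8N(N+2)\\
h_3 & v_5v_5 & (\gamma J_1-\frac{31}{36})N & -\frac{25}{128}N &
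-(\frac12+\frac{15}8\ep)N\\
h_4 & v_6v_6+v_7v_7 & -\frac{11}{18}N & \frac{41}{128}N &
-\frac{131}{24}\ep N\\
h_5 & v_5v_6 & \frac13N & \frac38N & (\frac32+\frac34\ep)N\\
h_6 & \kappa & \frac5{12}N^2 & -\frac18N^2 & (-\frac18+\frac54\ep)N^2
\end{array}
\]}
In $d=3-2\ep$ the $h_i$ sum to $N\gamma J_1+N^2/6-7N/18$. For $N=3$ and
$e^2=g^2/4$ the total is $g^2[\gamma(\frac32I_1+\frac34J_1)-\frac{107}{72}]$.
Restoring $q$ in place of $\gamma E$ gives (\ref{two}).

\paragraph{Checks.}
The Abelian Higgs model is obtained by setting $N=1$ and dropping the $n_i$, so
both checks apply to two theories.

In $d=1$ a vector field has no degrees of freedom, and $\Gamma_2$ must vanish.
The table gives $\sum h_i=7N(1-N)/16$, which is zero for $N=1$. For $N=3$ it
cancels $4\sum n_i=21/8$.

In $d=4-2\ep$ the poles must reproduce the known renormalization of $m^2$.
Absorb $1/16\pi^2$ in $e^2$ and let $\Theta=T_2M^{-2\ep}$. The table gives
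\[
Z=1-3Ne^2\Theta+2e^4\Theta^2(\alpha+\beta\ep),
\]
with $(\alpha,\beta)=(-\frac{75}2,\frac{107}8)$ for SU(2) and
$(\frac{13}4,-\frac{65}{12})$ for U(1). The left side of (\ref{mass}) becomes
$-\frac94Ne^4\Theta^2\vi^2U''$. The $q^2$ term of $\Gamma_1$ and the loop of
$\vi$ have the poles $-(Nq^2+V''^2)/4\ep$. On shell $q=V'/\vi$, and for $\la=0$
\[
V=\tfrac12m^2\vi^2+\tfrac34Ne^4\vi^4\Big(\ln\frac{M^2}{\mu^2}-\frac56\Big).
\]
Let $de^2/d\ln\mu^2=be^4$, with $b=-86/3$ for SU(2) and $b=1/3$ for U(1). The
part of the action linear in $m^2$ must be finite when it is expressed through
$\int\!\sqrt Z\,d\vi$. The poles multiplying $\ln M$ cancel only if
\[
\alpha=3N^2+\tfrac34Nb ,
\]
which holds in both theories. The remaining poles give
\[
\frac{d\ln m^2}{d\ln\mu}=-6Ne^2+4(8\alpha+2\beta-10N^2+3N-3Nb)\,e^4 .
\]
The two-loop term is $-\frac{385}{16}g^4$ for SU(2) and $\frac{86}3e^4$ for
U(1). These are the known values \cite{LWX}.

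\end{document}
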